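\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Mb}{M_{\mathrm{bnd}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\Re}{\operatorname{Re}}

\title[Simpliciality without constants: a short proof]{On the Kalenda--Spurn\'y theorem on simpliciality of function spaces without constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

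\begin{abstract}
We give a short proof of the theorem of Kalenda and Spurn\'y which compares six uniqueness properties of a function space that need not contain constants. The nontrivial implications come from the representation theorem and one partition lemma. The main metrizable counterexamples come from a hyperplane of continuous functions on a countable compact space. We also prove that no nonzero boundary measure annihilates a functionally simplicial $L^1$-predual. This settles a point left open in their paper and corrects one clause of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

A compact convex set is a Choquet simplex precisely when each of its points is the barycenter of just one maximal measure. The same sets can be recognized by a lattice condition on the cone they generate, or by the fact that their continuous affine functions form an $L^1$-predual (see \cite{alfsen,lacey}). These characterizations carry over to spaces of continuous functions containing constants. The real theory is presented in \cite[Chapter 6]{lmns}, and the complex one was developed in \cite{hustad,hirsberg,FP}.

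Spaces without constants were considered in \cite[Section 7]{FP} and \cite{phelps77}. They were studied systematically by Kalenda and Spurn\'y \cite{KS}, who later treated the vector-valued case in \cite{KS2}. The main result of \cite{KS}, Theorem 6.1 there, concerns six conditions (I)--(VI), which we recall in Theorem~\ref{T:main}. In the presence of constants the first is automatic and the other five are equivalent. In general no two of them are equivalent, and the theorem finds all the implications between them.

The proof in \cite{KS}, the only one we know of, uses the characterizations of simplexoids and $L^1$-preduals by representing measures \cite{FP,lazar,effros} and several results of \cite{phelps77}. Its longest part separates (II), (III) and (IV) on metrizable spaces. This takes a two-parameter family of examples, a formula for the dual norm, and two case analyses, one real and one complex.

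We give a shorter proof which assumes none of these results. What is needed from the two characterizations follows from a single inequality (Lemma~\ref{L:partition}). The metrizable examples are replaced by one hyperplane, and the case analyses by the remark that three numbers $\pm1$ cannot have sum zero (Example~\ref{E:countable}). In the non-metrizable example we avoid describing the boundary measures. Real and complex scalars are handled together. Apart from basic functional analysis and measure theory, we use only the textbook Facts~\ref{F:choquet} and~\ref{F:lattice}.

One clause of the original statement has to be corrected. As printed, \cite[Theorem 6.1]{KS} also asserts that (VI) and (III) together do not imply (IV). No example is given for this, and \cite[Section 6.4]{KS} lists the question as undecided. The clause is false: we prove that (VI) and (III) always imply (IV). Every other assertion of the theorem is proved as stated.

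Sections~\ref{S:prel} and~\ref{S:basic} fix the notation and recall the representation theorem. Section~\ref{S:partition} contains the partition lemma. The theorem is stated and proved in Section~\ref{S:main}, first the implications and then the counterexamples. Section~\ref{S:final} has two closing comments.

\section{Preliminaries}\label{S:prel}

The scalar field $\F$ is $\R$ or $\mathbb C$. We put $S=\{\alpha\in\F;\,\abs\alpha=1\}$ and write $\di\alpha$ for the Haar probability on $S$. Compact spaces are Hausdorff, and measures on them are finite Radon measures. Thus $M(K)=C(K)^*$, with scalars in $\F$. We denote by $\ep_x$ the Dirac measure at $x$, by $g\mu$ the measure with density $g$ with respect to $\mu$, and by $p(\mu)$ the image of $\mu$ under a mapping $p$.

Let $X$ be a compact convex set. A positive measure on $X$ is \emph{maximal} if it is maximal in the Choquet order, which compares the integrals of continuous convex functions. The \emph{upper envelope} $G^*$ of $G\in C(X,\R)$ is the pointwise infimum of the continuous affine functions $a\ge G$. For the following see \cite[\S I.4]{alfsen} and \cite[Section 10]{phelps-book}.

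\begin{fact}\label{F:choquet}
Let $\nu$ be a positive measure on a compact convex set $X$.
\begin{enumerate}[$(a)$]
\item Each point of $X$ is the barycenter of a maximal probability. Maximal measures are carried by $\overline{\ext X}$.
\item $\nu$ is maximal if and only if $G^*=G$ $\nu$-a.e.\ for each $G\in C(X,\R)$.
\item For $G\in C(X,\R)$, the integral $\int G^*\di\nu$ is the infimum of $\int\min_j a_j\di\nu$ over finite families of continuous affine functions $a_j\ge G$.
\item $\ep_x$ is maximal if and only if $x\in\ext X$. If $X$ is metrizable, then $\ext X$ is a Borel set which carries every maximal measure.
\end{enumerate}
\end{fact}

A convex set $D$ is a \emph{simplex} if the cone $\{(tx,t);\,t\ge0,\ x\in D\}$ is a lattice in its own order. It is a \emph{simplexoid} if all its proper faces are simplices. A proper face $D$ of the unit ball of a Banach space lies in the sphere. Hence the norm is additive on the cone $[0,\infty)D$, and $D$ is a simplex exactly when this cone is a lattice.

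An \emph{$L^1$-space} is a Banach space isometric to $L^1(m)$ for some positive, possibly infinite, measure $m$. An \emph{$L^1$-predual} is a Banach space whose dual is an $L^1$-space.

\begin{fact}\label{F:lattice}\
\begin{enumerate}[$(a)$]
\item If two finite sums $\sum_j\psi_j$ and $\sum_k\psi'_k$ of elements of a lattice cone are equal, then the cone contains elements $\psi_{jk}$ with $\psi_j=\sum_k\psi_{jk}$ and $\psi'_k=\sum_j\psi_{jk}$.
\item An operator from a subspace of a Banach space into the dual of an $L^1$-space extends to the whole space with the same norm.
\end{enumerate}
\end{fact}

Here $(a)$ is the Riesz decomposition lemma \cite[Section 10]{phelps-book}. Assertion $(b)$ is the Hahn--Banach theorem for $L^\infty$-valued operators, see \cite[\S11]{lacey} and, for complex scalars, \cite{hasumi}. The next lemma is folklore, and we argue as in \cite[Fact 2.3]{KS}.

\begin{lemma}\label{L:L1}
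The unit ball of an $L^1$-space is a simplexoid.
\end{lemma}

\begin{proof}
Let $C$ be the cone over a proper face. Additivity of the norm gives $\abs{f+g}=\abs f+\abs g$ for $f,g\in C$. So $f\mapsto\abs f$ is additive and injective on $C$. If $f\in C$ and $0\le v\le1$ is measurable, then the norms of $vf$ and $(1-v)f$ add up to $\norm f$, and the definition of a face gives $vf\in C$. Thus $C$ is isomorphic to a subcone of $L^1_+$ which contains every nonnegative minorant of each of its elements. Such a cone is a lattice.
\end{proof}

\section{Boundary measures -- basic facts}\label{S:basic}

A \emph{function space} on a compact space $K$ will be a closed subspace $H\ne\{0\}$ of $C(K)$ which separates points. (Closedness follows from the hypothesis of Theorem~\ref{T:main}. The zero space separates points only if $K$ is a singleton, and this degenerate case is left aside.)

Let $X$ be the ball $B_{H^*}$ with the weak$^*$ topology. The evaluation mapping embeds $K$ homeomorphically into $X$. \emph{We regard $K$ as a subset of $X$, and each $h\in H$ as the function $\psi\mapsto\psi(h)$ on $X$.} The real continuous affine functions on $X$ are exactly the functions $c+\Re h$ with $c\in\R$ and $h\in H$. Define
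\[
\theta\colon S\times K\to X,\qquad \theta(\alpha,x)=\alpha x .
\]
By the bipolar theorem and Milman's theorem, the compact set $SK=\theta(S\times K)$ contains $\ext X$. The \emph{Choquet boundary} is $\Ch_HK=K\cap\ext X$.

A measure $\mu\in M(K)$ is a \emph{boundary measure} if $\abs\mu$ is maximal on $X$. By Fact~\ref{F:choquet}$(b)$ these measures form a closed subspace $\Mb(K)$ of $M(K)$, and a measure absolutely continuous with respect to a boundary measure is again a boundary measure. This has two consequences. First, a boundary measure has no atoms outside $\Ch_HK$. Second, $\Mb(K)$ is an $L^1$-space: it is the $\ell^1$-sum of the spaces $L^1(\mu_i)$, where $(\mu_i)$ is a maximal family of mutually singular boundary probabilities.

Let $Q\colon M(K)\to H^*$ be the restriction operator, with kernel $H^\perp$. Put
\begin{align*}
M_\varphi&=\{\mu\in M(K);\,Q\mu=\varphi,\ \norm\mu=\norm\varphi\},\qquad\varphi\in H^*,\\
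A_c(H)&=\Bigl\{f\in C(K);\,f(x)=\int f\di\mu\text{ for all }x\in K\text{ and }\mu\in M_x\Bigr\}.
\end{align*}
Clearly $H\subset A_c(H)$. The space $H$ is \emph{simplicial} if $M_x$ contains exactly one boundary measure for each $x\in K$. It is \emph{functionally simplicial} if the same is true of $M_\varphi$ for each $\varphi\in H^*$.

The next lemma and proposition are known. They go back to \cite{hustad,hirsberg}; see also \cite[Lemma 4.1]{effros} and \cite[Theorem 7.3]{FP}. We include the short proofs. Let $\pi\colon S\times K\to K$ be the projection.

\begin{lemma}\label{L:rotation}
For a positive measure $\rho$ on $S\times K$, the measure $\theta(\rho)$ is maximal if and only if $\pi(\rho)$ is maximal.
\end{lemma}

\begin{proof}
For $G\in C(X,\R)$ put $G_\alpha(\psi)=G(\alpha\psi)$, so that $(G_\alpha)^*(\psi)=G^*(\alpha\psi)$. The mapping $\alpha\mapsto G_\alpha$ is continuous in the sup-norm, and taking envelopes does not increase sup-distances. Hence the set
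\[
B_G=\{\psi\in X;\,G^*(\alpha\psi)=G(\alpha\psi)\text{ for all }\alpha\in S\}
\]
is the intersection of the Borel sets $\{(G_\alpha)^*=G_\alpha\}$ over a countable dense set of $\alpha$. By Fact~\ref{F:choquet}$(b)$, a positive measure is maximal if and only if it is carried by every $B_G$. It remains to note that $\theta^{-1}(B_G)=\pi^{-1}(B_G\cap K)$.
\end{proof}

\begin{prop}\label{P:exist}
For each $\varphi\in H^*$ the set $M_\varphi$ contains a boundary measure.
\end{prop}

\begin{proof}
We may assume $\norm\varphi=1$. A maximal probability with barycenter $\varphi$ is carried by $SK$, so it equals $\theta(\rho)$ for a probability $\rho$ on $S\times K$. Define $\mu\in M(K)$ by $\int f\di\mu=\int\alpha f(x)\di\rho(\alpha,x)$. Then $Q\mu=\varphi$ and $\abs\mu\le\pi(\rho)$. So $\mu\in M_\varphi$, and $\mu$ is a boundary measure by Lemma~\ref{L:rotation}.
\end{proof}

A function $G$ on $X$ is \emph{homogeneous} if $G(\alpha\psi)=\alpha G(\psi)$, and \emph{invariant} if $G(\alpha\psi)=G(\psi)$, for all $\alpha\in S$ and $\psi\in X$. As in \cite{effros}, for a bounded Borel function $G$ on $X$ and $\mu\in M(K)$ we set
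\[
\hom G(\psi)=\int_S\overline\alpha\,G(\alpha\psi)\di\alpha,\qquad
\hom\mu=\theta(\overline\alpha\di\alpha\otimes\mu).
\]
By Fubini's theorem, $\int G\di(\hom\mu)=\int\hom G\di\mu$. The function $\hom G$ is homogeneous, it is continuous if $G$ is, and it equals $G$ if $G$ is homogeneous. Therefore
\begin{equation}\label{eq:hom}
\begin{aligned}
\hom\mu=0&\iff\mu\text{ annihilates all homogeneous continuous functions}\\
&\iff\mu\text{ annihilates all homogeneous bounded Borel functions}.
\end{aligned}
\end{equation}

\begin{lemma}\label{L:inj}
Let $\mu\in M(K)$ be carried by a Borel set $B$ such that $\theta$ is one-to-one on $S\times B$. If $\hom\mu=0$, then $\mu=0$.
\end{lemma}

\begin{proof}
The measure $\rho=\overline\alpha\di\alpha\otimes\mu$ is carried by $S\times B$. For each compact $C\subset S\times B$, injectivity gives $\rho(C)=\rho(\theta^{-1}(\theta(C)))=(\hom\mu)(\theta(C))=0$. By regularity $\rho=0$, and so $\mu=0$.
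\end{proof}

\section{A partition lemma and its consequences}\label{S:partition}

The following lemma says that a boundary measure can be cut into pieces so that replacing each piece by another representation of the same functional, of no larger norm, can hardly increase a given integral.

\begin{lemma}\label{L:partition}
Let $\mu\in\Mb(K)$, let $F\in C(X)$ be homogeneous and let $\delta>0$. There is a decomposition $\mu=\mu_1+\dots+\mu_n$ in $M(K)$ with $\sum_j\norm{\mu_j}=\norm\mu$ such that
\[
\Re\sum_j\int F\di\sigma_j<\Re\int F\di\mu+\delta
\]
whenever $\sigma_j\in M(K)$ satisfy $Q\sigma_j=Q\mu_j$ and $\norm{\sigma_j}\le\norm{\mu_j}$.
\end{lemma}

\begin{proof}
Write $\mu=u\abs\mu$ with $u\colon K\to S$ Borel, and put $\eta(x)=u(x)x\in X$. The image of $\abs\mu$ under $x\mapsto(u(x),x)$ is a Radon measure by Luzin's theorem. So $\nu=\eta(\abs\mu)$ is maximal by Lemma~\ref{L:rotation}. By homogeneity $\int F\di\nu=\int F\di\mu$. Hence Fact~\ref{F:choquet}$(b),(c)$ provides functions $a_j=c_j+\Re h_j\ge\Re F$, $j=1,\dots,n$, with
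\[
\int\min_ja_j\di\nu<\Re\int F\di\mu+\delta .
\]
Since $F-h_j$ is homogeneous, the inequality $\Re(F-h_j)\le c_j$ improves to $\abs{F-h_j}\le c_j$. Split $K$ into Borel sets $A_j$ such that $a_j\circ\eta=\min_ia_i\circ\eta$ on $A_j$, and let $\mu_j=\mu|_{A_j}$. For $\sigma_j$ as in the statement,
\begin{align*}
\Re\int F\di\sigma_j&\le c_j\norm{\sigma_j}+\Re\int h_j\di\sigma_j\\
&\le c_j\norm{\mu_j}+\Re\int h_j\di\mu_j=\int_{A_j}a_j\circ\eta\di\abs\mu .
\end{align*}
The last terms add up to $\int\min_ja_j\di\nu$.
\end{proof}

\begin{prop}\label{P:hom}
Let $\mu,\mu'\in\Mb(K)$.
\begin{enumerate}[$(a)$]
\item If $H$ is an $L^1$-predual and $\mu\in H^\perp$, then $\hom\mu=0$.
\item If $X$ is a simplexoid and $\mu,\mu'\in M_\varphi$ for some $\varphi$, then $\hom(\mu-\mu')=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a homogeneous $F\in C(X)$ and $\delta>0$, and let $(\mu_j)$ be given by Lemma~\ref{L:partition}. We show that $\Re\int F\di\mu\ge0$ in case $(a)$ and that $\Re\int F\di(\mu-\mu')\ge0$ in case $(b)$. Since $F$ may be multiplied by any $\alpha\in S$, the integrals then vanish and \eqref{eq:hom} applies.

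$(a)$: By Fact~\ref{F:lattice}$(b)$ the embedding $H\to H^{**}$ extends to a contraction $T\colon C(K)\to H^{**}$. The formula $(E\psi)(f)=(Tf)(\psi)$ defines a linear contraction $E\colon H^*\to M(K)$ with $QE\psi=\psi$. Take $\sigma_j=EQ\mu_j$. These measures have sum $EQ\mu=0$, so the lemma gives $0<\Re\int F\di\mu+\delta$.

$(b)$: We may assume $\norm\varphi=1$. Choose $\xi\in H^{**}$ with $\norm\xi=\xi(\varphi)=1$. The set $C=\{\psi\in H^*;\,\xi(\psi)=\norm\psi\}$ is the cone over a proper face of $X$, hence a lattice. Let $(\mu'_k)$ be given by Lemma~\ref{L:partition} for $\mu'$, $-F$ and $\delta$. Since
\[
\sum_j\xi(Q\mu_j)=1=\sum_j\norm{\mu_j}\quad\text{and}\quad\abs{\xi(Q\mu_j)}\le\norm{Q\mu_j}\le\norm{\mu_j},
\]
each $Q\mu_j$ lies in $C$. Likewise each $Q\mu_k'$ lies in $C$. Both families have sum $\varphi$, so there are $\psi_{jk}\in C$ with $Q\mu_j=\sum_k\psi_{jk}$ and $Q\mu'_k=\sum_j\psi_{jk}$.

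Pick $\sigma_{jk}\in M_{\psi_{jk}}$ and put $\sigma=\sum_{j,k}\sigma_{jk}$. As the norm is additive on $C$, the measures $\sum_k\sigma_{jk}$ satisfy the conditions of the lemma for $(\mu_j)$, and the measures $\sum_j\sigma_{jk}$ satisfy them for $(\mu'_k)$. Thus
\[
\Re\int F\di\sigma<\Re\int F\di\mu+\delta,\qquad-\Re\int F\di\sigma<-\Re\int F\di\mu'+\delta .
\]
Adding these inequalities gives $0<\Re\int F\di(\mu-\mu')+2\delta$.
\end{proof}

\begin{remark}
The conclusions of Proposition~\ref{P:hom} are not new. Part $(a)$ is a form of one half of the characterization of $L^1$-preduals by Lazar \cite{lazar} and Effros \cite{effros}; see also \cite{ERRU}. Part $(b)$ corresponds to one half of \cite[Theorem 3.11]{FP}. Cutting a measure into pieces and applying the Riesz decomposition is the classical idea behind the Choquet--Meyer uniqueness theorem. Lemma~\ref{L:partition} puts that idea in a form which serves both parts.
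\end{remark}

\section{Comparison of the notions of simpliciality}\label{S:main}

Assertions $(a)$--$(e)$ below are those of \cite[Theorem 6.1]{KS}, with countable spaces in place of metrizable ones in $(b)$. Assertion $(f)$ replaces the erroneous clause mentioned in the introduction.

\begin{thm}\label{T:main}
For a real or complex function space $H$ on $K$ with $A_c(H)=H$, consider these conditions.
\begin{enumerate}[\rm(I)]
\item $\theta$ is one-to-one on $S\times\Ch_HK$.
\item $H$ is simplicial.
\item $H$ is functionally simplicial.
\item $H^\perp\cap\Mb(K)=\{0\}$.
\item $B_{H^*}$ is a simplexoid.
\item $H$ is an $L^1$-predual.
\end{enumerate}
They are related as follows.
\begin{enumerate}[$(a)$]
\item The implications in this diagram hold:
\[
\begin{array}{ccccccc}
\mathrm{(IV)}&\Longrightarrow&\mathrm{(III)}&\Longrightarrow&\mathrm{(II)}&\Longrightarrow&\mathrm{(I)}\\
\Downarrow&&\Downarrow\\
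\mathrm{(VI)}&\Longrightarrow&\mathrm{(V)}
\end{array}
\]
\item Apart from their compositions, no other implication between two of the conditions holds, even for countable (hence metrizable) $K$.
\item If $\theta$ is one-to-one, then {\rm(I)} holds, {\rm(III)}$\iff${\rm(V)} and {\rm(IV)}$\iff${\rm(VI)}.
\item If $K$ is metrizable, then {\rm(V)\,\&\,(I)}$\implies${\rm(III)} and {\rm(VI)\,\&\,(I)}$\implies${\rm(IV)}.
\item For general $K$, {\rm(VI)\,\&\,(I)} does not imply {\rm(II)}, and {\rm(VI)\,\&\,(II)} does not imply {\rm(III)}.
\item For every $K$, {\rm(VI)\,\&\,(III)}$\implies${\rm(IV)}.
\end{enumerate}
\end{thm}

We begin with the implications. Their proof does not use the hypothesis $A_c(H)=H$.

\begin{proof}[Proof of $(a)$, $(c)$, $(d)$ and $(f)$]
$(a)$: In view of Proposition~\ref{P:exist}, the implications (IV)$\implies$(III)$\implies$(II) are immediate. Assume (II), and let $y=\alpha x$ with $x,y\in\Ch_HK$ and $\alpha\in S$. Then $\ep_y$ and $\alpha\ep_x$ are boundary measures in $M_y$, so $x=y$ and $\alpha=1$. This is (I).

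Under (IV), Proposition~\ref{P:exist} shows that $Q$ is an isometry of the $L^1$-space $\Mb(K)$ onto $H^*$, which gives (VI). The implication (VI)$\implies$(V) is Lemma~\ref{L:L1}.

Assume (III), and let $D$ be a proper face of $X$. The set
\[
D'=\{\mu\in\Mb(K);\,\norm\mu\le1,\ Q\mu\in D\}
\]
is a proper face of the unit ball of $\Mb(K)$, hence a simplex by Lemma~\ref{L:L1}. Since $D$ lies in the sphere, $D'$ consists of the boundary measures in the sets $M_\varphi$, $\varphi\in D$. So $Q$ is an affine bijection of $D'$ onto $D$, and (V) follows.

\smallskip
$(c)$ and $(d)$: If $\theta$ is one-to-one, (I) is trivial and we put $B=K$. If $K$ is metrizable and (I) holds, then $X$ is metrizable and we put $B=\Ch_HK$. In both cases $B$ is a Borel set carrying all boundary measures, and $\theta$ is one-to-one on $S\times B$. By Lemma~\ref{L:inj}, the operator $\hom$ is injective on $\Mb(K)$. Now Proposition~\ref{P:hom} gives (VI)$\implies$(IV) and (V)$\implies$(III). The converses are in $(a)$.

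\smallskip
$(f)$: Assume (VI), and let $0\ne\mu\in H^\perp\cap\Mb(K)$. We show that (III) fails. By Proposition~\ref{P:hom}$(a)$ and \eqref{eq:hom}, every boundary measure in $H^\perp$ annihilates the homogeneous bounded Borel functions.

Since $0\notin\ext X$, the support of $\mu$ contains a nonzero point of $X$. Take $h\in H$ which does not vanish at this point. Define $s$ on $X$ by $s=h/\abs h$ where $h\ne0$, and $s=0$ elsewhere. Then $s$ is homogeneous and $s\mu\ne0$. After multiplying $\mu$ by a scalar, we may assume that the real measure $\tau=\Re(s\mu)$ is nonzero. It is carried by $\{\abs s=1\}$. For each real invariant bounded Borel function $G$ we have $\int G\di\tau=\Re\int Gs\di\mu=0$. By linearity $\tau$ annihilates the $\F$-valued ones too.

Put $\mu_\pm=\overline s\,\tau^\pm$. These are two distinct boundary measures. For $f\in H$ the function $f\overline s$ is invariant, so $Q\mu_+=Q\mu_-$. Call this functional $\varphi$, and take a boundary measure $\sigma\in M_\varphi$. The measures $\mu_\pm-\sigma$ are boundary measures in $H^\perp$, so they annihilate $s$. Hence
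\[
\norm{\mu_\pm}=\int s\di\mu_\pm=\int s\di\sigma\le\norm\varphi .
\]
Thus both $\mu_+$ and $\mu_-$ belong to $M_\varphi$.
\end{proof}

We turn to the counterexamples. The easiest one is taken from \cite{KS}.

\begin{example}\label{E:two}
The space $H$ of odd functions on $K=\{-1,1\}$ satisfies $A_c(H)=H$ and {\rm(VI)}, but not {\rm(I)}.
\end{example}

\begin{proof}
The space is one-dimensional, so (VI) holds. The two points of $K$ are opposite extreme points of $X$, so (I) fails. Finally, $-\ep_{-1}\in M_1$, so $A_c(H)=H$.
\end{proof}

The remaining examples are obtained by \emph{enlarging the compact space inside $X$}. If $K\subset K'\subset X$ with $K'$ compact, then $H$ is also a function space on $K'$, with the same norm. The ball $X$ and its maximal measures are unchanged, and so are conditions (V) and (VI). The next lemma isolates the device used in \cite[Example 6.15]{KS}.

\begin{lemma}\label{L:point}
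Suppose that on $K$ the space $H$ satisfies $A_c(H)=H$ and {\rm(II)}, but not {\rm(III)}. Then there is $\varphi\in X$ such that on $K'=K\cup\{\varphi\}$ it satisfies $A_c(H)=H$ and {\rm(I)}, but not {\rm(II)}.
\end{lemma}

\begin{proof}
Choose $\varphi$ of norm one such that $M_\varphi$ contains two boundary measures $\mu\ne\mu'$ on $K$. Then (II) fails on $K'$. Since (II) holds on $K$, we have $\varphi\notin SK$, so $\varphi$ is not extreme. Thus the Choquet boundary is unchanged, and (I) passes from $K$ to $K'$. If $f\in A_c(H)$ on $K'$, then $f|_K\in A_c(H)=H$ and $f(\varphi)=\int f\di\mu=\varphi(f|_K)$. So $f\in H$.
\end{proof}

\subsection{Counterexamples on countable compact spaces}

A hyperplane given by a relation among four points is used in \cite[Section 4]{KS} to separate (II) from (III), but it does not satisfy $A_c(H)=H$. We repair this by adding one convergent sequence, along which continuity forces the relation. (A relation is also forced by continuity in \cite[Section 6.1]{KS}.) Condition (III) then becomes a question on best approximation by a line in $\ell^1$, in the spirit of \cite{phelps60}, and it is decided by the parity of the number of points.

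\begin{example}\label{E:countable}
For $n=2,3$ there is a function space $H$ on a countable compact space $K$ such that $A_c(H)=H$, the mapping $\theta$ is one-to-one, {\rm(II)} holds and {\rm(VI)} fails. For $n=2$ it satisfies {\rm(III)}. For $n=3$ it satisfies neither {\rm(III)} nor {\rm(V)}.
\end{example}

\begin{proof}
Let $K_0$ consist of $n$ disjoint convergent sequences $(x_{ik})_{k\in\N}$, $i=1,\dots,n$, their distinct limits $d_1,\dots,d_n$, and one more isolated point $d_0$. Put
\[
w=\ep_{d_0}+\ep_{d_1}+\dots+\ep_{d_n},\qquad H=\Bigl\{f\in C(K_0);\,\int f\di w=0\Bigr\}.
\]
The annihilator of $H$ in $M(K_0)$ is $\F w$. In particular, $H$ separates points, and $\norm{Q\mu}=\min_{t\in\F}\norm{\mu+tw}$ for $\mu\in M(K_0)$. If $\mu$ charges at most one of the points $d_i$, then $\norm{\mu+tw}\ge\norm\mu+(n-1)\abs t$. Therefore
\begin{equation}\label{eq:unique}
\text{such a measure $\mu$ is the only element of $M_{Q\mu}$ carried by $K_0$.}
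\end{equation}
Applying this to Dirac measures and using Proposition~\ref{P:exist}, we get $K_0\subset\ext X$. Now consider the following non-extreme points of $X$:
\[
b_k=\frac1n\sum_{i=1}^nx_{ik}\quad(k\in\N),\qquad
b_\infty=\lim_kb_k=\frac1n\sum_{i=1}^nd_i=-\frac1n\,d_0 .
\]
Let $K=K_0\cup\{b_k;\,k\le\infty\}$. This is a countable compact set with $\Ch_HK=K_0$, and so $\Mb(K)=M(K_0)$.

By \eqref{eq:unique}, for $x\in K$ the only boundary measure in $M_x$ is $\delta_x$, where
\[
\delta_x=\ep_x\quad(x\in K_0),\qquad
\delta_{b_k}=\frac1n\sum_{i=1}^n\ep_{x_{ik}}\quad(k\in\N),\qquad
\delta_{b_\infty}=-\frac1n\,\ep_{d_0}.
\]
This proves (II). It also shows that $\alpha x=\beta y$, with $\alpha,\beta\in S$ and $x,y\in K$, implies $\alpha\delta_x=\beta\delta_y$. The measures $\abs{\delta_x}$ are nonzero and pairwise distinct, so $\theta$ is one-to-one. The measure $w$ violates (IV), and hence (VI) fails by Theorem~\ref{T:main}$(c)$.

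Let $f\in A_c(H)$. Then $f(x)=\int f\di\delta_x$ for all $x\in K$, and continuity at $b_\infty$ gives
\[
-\frac1nf(d_0)=f(b_\infty)=\lim_kf(b_k)=\frac1n\sum_{i=1}^nf(d_i).
\]
So $f$ agrees on $K_0$ with some $h\in H$. Integrating against $\delta_x$ shows that $f=h$ on $K$. Thus $A_c(H)=H$.

Let $n=2$, and suppose that some $M_\varphi$ contains two boundary measures. After multiplying $\varphi$ by a scalar, we may write them as $\mu$ and $\mu+w$. As $M_\varphi$ is convex, $\norm{\mu+tw}$ is constant for $t\in[0,1]$. So the three convex functions $t\mapsto\abs{\mu(\{d_i\})+t}$ have constant sum on $[0,1]$, and each of them must be affine there. Their squares have leading coefficient $1$, so their slopes are $\pm1$. But three numbers $\pm1$ cannot have sum zero. This proves (III).

Let $n=3$ and $\mu=\ep_{d_0}+\ep_{d_1}$. Then $\norm{\mu+tw}=2\abs{1+t}+2\abs t\ge2$, with equality for $t=0$ and $t=-1$. So $\mu$ and $\mu-w$ both belong to $M_{Q\mu}$. Thus (III) fails, and so does (V) by Theorem~\ref{T:main}$(c)$.
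\end{proof}

\subsection{A counterexample on a non-metrizable compact space}

The space below is that of \cite[Example 6.14]{KS}, built on the porcupine construction of \cite{BdL,stacey}. Only the verification is different. We need just one nonatomic boundary measure, and Proposition~\ref{P:exist} supplies it.

\begin{example}\label{E:porcupine}
There is a function space $H$ with $A_c(H)=H$ which satisfies {\rm(VI)} and {\rm(II)}, but not {\rm(III)}.
\end{example}

\begin{proof}
Let $K_0=[0,1]\times\{-1,0,1\}$, let $L=[0,1]\times\{0\}$, and let $p\colon K_0\to[0,1]$ be the projection. The points $(t,\pm1)$ are declared isolated. Basic neighborhoods of $(t,0)$ are the sets $p^{-1}(U)\setminus\{(t,1),(t,-1)\}$, where $U$ is a neighborhood of $t$. Then $K_0$ is compact. Put
\[
H=\{f\in C(K_0);\,2f(t,0)=f(t,1)+f(t,-1)\text{ for }t\in[0,1]\}.
\]
This space contains the functions $g\circ p$ for $g\in C([0,1])$ and $v_t=\chi_{\{(t,1)\}}-\chi_{\{(t,-1)\}}$ for $t\in[0,1]$. So it separates points, and all points of $K_0$ have norm one. No point of $L$ is extreme in $X$. We claim that
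\begin{equation}\label{eq:atoms}
\text{if $\mu\in M(K_0)$ annihilates $H$ and has no atoms in $L$, then $\mu=0$.}
\end{equation}
Indeed, $p(\mu)=0$ and $\int v_t\di\mu=0$, so both the sum and the difference of $\mu(\{(t,1)\})$ and $\mu(\{(t,-1)\})$ vanish. Thus $\mu$ has no atoms. Compact subsets of $K_0\setminus L$ are finite, so $\mu$ is carried by $L$. Now $p(\mu)=0$ gives $\mu=0$.

By \eqref{eq:atoms}, $H$ satisfies (IV) on $K_0$, and hence (VI). Let $\lambda$ be the Lebesgue measure on $L$ and let $\varphi=Q\lambda$. Proposition~\ref{P:exist} gives a boundary measure on $K_0$ in $M_\varphi$, and by \eqref{eq:atoms} it equals $\lambda$. So $\lambda$ is maximal and belongs to $M_\varphi$.

Now enlarge $K_0$ to $K=K_0\cup(-L)\subset X$. Let $\lambda'$ be the image of $\lambda$ under the affine homeomorphism $\psi\mapsto-\psi$ of $X$. Then $\lambda$ and $-\lambda'$ are two distinct boundary measures on $K$ in $M_\varphi$. So (III) fails on $K$.

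To prove (II), let $x\in K$. Then $x$ lies in $Z=\{(t,1),(t,-1),(t,0),-(t,0)\}$ for some $t$. Take $g\in C([0,1])$ with $g(t)=1$ and $0\le g<1$ elsewhere. The element $g\circ p$ of $H$ has modulus $1$ on $Z$ and smaller modulus on $K\setminus Z$. So every $\mu\in M_x$ is carried by $Z$. If $\mu$ is a boundary measure, it is therefore carried by $\{(t,1),(t,-1)\}$, and it is unique by \eqref{eq:atoms}.

Finally, $\frac12(\ep_{(t,1)}+\ep_{(t,-1)})\in M_{(t,0)}$ and $-\ep_{(t,0)}\in M_{-(t,0)}$. So each $f\in A_c(H)$ agrees with an element of $H$ on $K_0$, and then also on $-L$.
\end{proof}

\subsection{Overview of the counterexamples}

\begin{proof}[Proof of Theorem~\ref{T:main}$(b)$ and $(e)$]
We have the following four examples on countable spaces, each with $A_c(H)=H$.
\begin{center}
\begin{tabular}{l|l|l}
example&holds&fails\\\hline
\ref{E:two}&(V), (VI)&(I), (II), (III), (IV)\\
\ref{E:countable}, $n=2$&(I), (II), (III), (V)&(IV), (VI)\\
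\ref{E:countable}, $n=3$&(I), (II)&(III), (IV), (V), (VI)\\
\ref{E:countable}, $n=3$, with Lemma~\ref{L:point}&(I)&(II), (III), (IV), (V), (VI)
\end{tabular}
\end{center}
The entries not stated earlier follow from $(a)$ and from the fact that enlarging $K$ does not affect (V) and (VI). The table refutes every implication which does not follow from the diagram, so $(b)$ is proved.

Example~\ref{E:porcupine} satisfies (VI) and (II) but not (III). Applying Lemma~\ref{L:point} to it gives a space which satisfies (VI) and (I) but not (II). This proves $(e)$.
\end{proof}

\section{Final remarks}\label{S:final}

By Theorem~\ref{T:main}$(a)$ and $(f)$, condition (IV) is equivalent to the conjunction of (III) and (VI) on every compact space. By $(e)$, condition (III) cannot be weakened to (II) in this equivalence.

The spaces in Example~\ref{E:countable} cannot be taken finite. Indeed, let $K$ be finite, let $H=A_c(H)$ be simplicial, and let $\delta_x$ be the boundary measure in $M_x$. For $\mu\in M_x$, the measure $\sum_y\mu(\{y\})\delta_y$ is a boundary measure in $M_x$, so it equals $\delta_x$. Hence every function $g$ on $\Ch_HK$ has the extension $x\mapsto\int g\di\delta_x$ in $A_c(H)=H$, and (IV) follows.

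\end{document}
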